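\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nmod}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\down}{{\vee}}
\newcommand{\up}{{\wedge}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmnonr}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the cup diagram formula for\\
$(D_n,A_{n-1})$ Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}

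\begin{abstract}
Lejczyk and Stroppel expressed the parabolic Kazhdan-Lusztig basis of type
$(D_n,A_{n-1})$ through oriented cup diagrams. We deduce their theorem from the
zigzag identity, a computation with words of three letters. The proof uses
neither the Kazhdan-Lusztig recursion nor an analysis of how cup diagrams and
their orientations change under simple reflections.
\end{abstract}

\tableofcontents

\section*{Introduction}

The characters of the simple modules in a parabolic category $\mathcal{O}$ are
governed by a parabolic version of the polynomials of Kazhdan and Lusztig
\cite{KL79}. In general these have to be computed recursively. For
$\mathfrak{so}_{2n}$ with a parabolic subalgebra of type $A_{n-1}$, however,
they can be read off a picture. Each shortest coset representative $w\in\W^\p$
has a {\bf weight} $\la_w$, which is a word in $\down$ and $\up$, and a
{\bf cup diagram} $C(w)$. Labeling $C(w)$ with the weight of $v$ gives a diagram
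$vC(w)$, which may or may not be oriented. Put
\[
C(w)_{M_D}=\sum_{v\,:\,vC(w)\text{ oriented}}q^{\cl(vC(w))/2}\,\la_v ,
\]
where $\cl$ counts clockwise cups, and let $\Phi$ send $\la_v$ to the standard
basis vector $N_v$ of the parabolic Hecke module. The main theorem of Lejczyk
and Stroppel, \cite[Theorem 2.10]{LS13}, is the following.

\begin{thmnonr}
For every $w\in\W^\p$ the Kazhdan-Lusztig basis element $\underline{N}_w$
equals $\Phi(C(w)_{M_D})$.
\end{thmnonr}

The triangularity required of $\underline{N}_w$ is easy to see in the formula,
so the content of the theorem is that $\Phi(C(w)_{M_D})$ is self-dual. We show
that it arises from $N_e$ by applying the self-dual generators $C_s$ of the
Hecke algebra. Once the operator reversing the first letter of a word is
admitted as a further generator, this comes down to three observations:
\begin{itemize}
\item the generators can create a cup at the left end of $\down\cdots\down$,
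\item they can slide a cup to the left and to the right through any vector,
\item a cup at the right end does not interfere with the generators acting on
the other letters.
\end{itemize}
So to build a diagram we create one of its innermost cups, slide it to the
right end, build the rest by induction, and slide the cup into place.

The proof in \cite{LS13} is an induction on the length of $w$. It compares three
local changes of the cup diagram with the three cases of the multiplication
rule, and then excludes multiplicities, further orientations and correction
terms. In our argument the sliding identity holds for all vectors, so we never
need to know which cups lie next to the moving one or how they are oriented.

The same polynomials have been treated by Brenti \cite{Bre09} using
$R$-polynomials and shifted Dyck partitions, by Cox and De Visscher \cite{CV11}
in connection with the Brauer algebra, and by Bowman, De Visscher, Farrell, Hazi
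and Norton \cite{BDFHN}, who first construct oriented Temperley-Lieb algebras
and their diagrammatic realization. Closest to our approach are two tensor
product descriptions. In type $A$, the construction of the basis by inserting
cups is due to Frenkel and Khovanov \cite{FK97}, see
\cite[Theorem 3.1]{FKK98}. There the duality is expressed through the
quasi-$R$-matrix of quantum $\mathfrak{sl}_2$. In type $B$, Shigechi
\cite[Section 4]{Shi14} writes the basis as tensor products of local vectors and
factorizes them by an induction along shifted Ferrers diagrams.

Our ingredients are also known individually. Reduction to smaller rank for
Hermitian symmetric pairs goes back to Enright and Shelton \cite{EnS87}, and the
zigzag identity is a basic relation of the Temperley-Lieb calculus. The reversal
of the first letter corresponds to the dot in Green's decorated tangles
\cite{Gre98} and appears in Schur-Weyl duality for coideal subalgebras, see
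\cite{EhS} and \cite[Section 3]{SW24}. What we contribute is their combination
in Lemma~\ref{lem:insert}, which yields self-duality without quantum groups,
diagram algebras or reduced expressions. We use the definitions of \cite{LS13},
but no result from it or from the other works just discussed.

\section{Preliminaries}

Let $n\geq4$ and let $\W$ be the Weyl group of type $D_n$, acting on $\R^n$. Its
simple reflections $s_0,\ldots,s_{n-1}$ belong to the roots
$\alpha_0=\varepsilon_1+\varepsilon_2$ and
$\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $1\leq i<n$. The subgroup
$\W_\p=\langle s_1,\ldots,s_{n-1}\rangle$ is the stabilizer of
$\omega=(1,\ldots,1)$. We write $l$ for the length function and $\W^\p$ for the
set of shortest representatives of $\W_\p\backslash\W$.

Writing $\down$ for $+1$ and $\up$ for $-1$, we regard $\la_w=w^{-1}\omega$ as a
word. Call a word \emph{even} or \emph{odd} according to its number of $\up$'s.
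Then $w\mapsto\la_w$ is a bijection from $\W^\p$ to the even words of length
$n$.

Let $\H$ be the Hecke algebra of $\W$ over $\L=\Z[q,q^{-1}]$, normalized by
$H_s^2=1+(q^{-1}-q)H_s$, and put $C_s=H_s+q$. Let
$\Nmod=\L\otimes_{\H_\p}\H$, where the generators $C_{s_1},\ldots,C_{s_{n-1}}$
of the Hecke algebra $\H_\p$ of $\W_\p$ act on $\L$ by zero. We need the
following general facts from \cite[Section 3]{Soe97}. The elements
$N_w=1\otimes H_w$, $w\in\W^\p$, form a basis of $\Nmod$, and
\begin{equation}\label{eq:action}
N_wC_s=\begin{cases}
N_{ws}+qN_w&\text{if $ws\in\W^\p$ and $l(ws)>l(w)$,}\\
N_{ws}+q^{-1}N_w&\text{if $ws\in\W^\p$ and $l(ws)<l(w)$,}\\
0&\text{if $ws\notin\W^\p$.}
\end{cases}
\end{equation}
The ring involution $q\mapsto q^{-1}$, $H_s\mapsto H_s^{-1}$ of $\H$ fixes each
$C_s$. It induces an involution of $\Nmod$ which fixes $N_e$ and commutes with
the action of each $C_s$. Its fixed points are called \emph{self-dual}. The
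\emph{Kazhdan-Lusztig basis element} $\underline{N}_w=\sum_v n_{v,w}N_v$ is the
unique self-dual element of $N_w+\sum_{v\in\W^\p}q\Z[q]N_v$, see
\cite[Theorem 3.1]{Soe97}.

We now rewrite \eqref{eq:action} in terms of words. For $m\geq0$ let $V_m$ be
the free $\L$-module on all words of length $m$, even or odd. We multiply words
by concatenation and set
\[
u=\down\up+q\,\up\down\in V_2 .
\]
Operators on $V_m$ are written on the right. For $1\leq i<m$ let $E_i$ act on
the letters in places $i$ and $i+1$ by
\begin{equation}\label{eq:E}
\up\down\mapsto u,\qquad \down\up\mapsto q^{-1}u,\qquad
\down\down\mapsto0,\qquad\up\up\mapsto0 .
\end{equation}
For $m\geq1$ let $F$ \emph{reverse} the first letter, that is, exchange $\down$
and $\up$ in place $1$. For $m\geq2$ put $E_0=FE_1F$. This operator acts on the
first two letters by
\begin{equation}\label{eq:E0}
\down\down\mapsto\up\up+q\,\down\down,\qquad
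\up\up\mapsto\down\down+q^{-1}\up\up,\qquad
\up\down\mapsto0,\qquad\down\up\mapsto0 .
\end{equation}
Let $M_D\subset V_n$ be the span of the even words, and let
$\Phi:M_D\to\Nmod$ be the $\L$-linear isomorphism $\la_w\mapsto N_w$.

\begin{lem}\label{lem:words}
We have $\Phi(xE_i)=\Phi(x)C_{s_i}$ for $x\in M_D$ and $0\leq i<n$.
\end{lem}

\begin{proof}
Let $w\in\W^\p$. As in any Coxeter group, $ws_i\notin\W^\p$ if and only if
$\W_\p ws_i=\W_\p w$ (Deodhar's lemma, \cite[Section 3]{Deo77}), and
$l(ws_i)>l(w)$ if and only if $w\alpha_i$ is a positive root
\cite[5.4]{Hum90}. Since $\omega$ is dominant, the three cases of
\eqref{eq:action} therefore occur when $(\la_w,\alpha_i)=(\omega,w\alpha_i)$ is
positive, negative and zero, respectively. As $\la_{ws_i}=s_i\la_w$, this gives
\eqref{eq:E} and \eqref{eq:E0}.
\end{proof}

\section{The graphical formula for KL-polynomials}

We first restate the definition of $C(w)_{M_D}$ in terms of the word $\la_w$
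alone. Then we prove the insertion lemma and deduce the theorem.

\subsection{Weights and cup diagrams}

Throughout we read $\down$ as an opening and $\up$ as a closing bracket.

The \emph{extended weight} of $w\in\W^\p$ is the following labeling of the
points $\pm1,\ldots,\pm2n$ of the real line. The points $1,\ldots,2n$ carry the
word $\la_w\up^n$, and $-j$ carries the reverse of the letter at $j$. Join
matching brackets by arcs below the line. Because of the final $\up^n$, every
$\down$ in the positive half is matched within that half. This leaves an even
number of $\up$'s, say at $p_1<\cdots<p_{2r}$. The negative half is the mirror
image, so the arcs crossing the middle are the $(-p_k,p_k)$.

\begin{defi}[\cite{LS13}]
The \emph{cup diagram} $C(w)$ arises from this matching on replacing, for
$1\leq k\leq r$, the arcs $(-p_{2k-1},p_{2k-1})$ and $(-p_{2k},p_{2k})$ by the
two \emph{linked} arcs $(-p_{2k-1},p_{2k})$ and $(-p_{2k},p_{2k-1})$. All arcs
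of $C(w)$ are called \emph{cups}. For $v\in\W^\p$ let $vC(w)$ be $C(w)$ labeled
with the extended weight of $v$. It is \emph{oriented} if the two ends of each
cup carry different letters. In that case $\cl(vC(w))$ is the number of
\emph{clockwise} cups, meaning those whose left end carries $\up$.
\end{defi}

\begin{defi}
Let $\la$ be a word of any length and parity. Pair the places of matching
brackets in $\la$. Among the unmatched $\up$'s, counted from the left, pair the
first with the second, the third with the fourth, and so on. Let $P(\la)$ be the
set of all these pairs, and put
\[
B(\la)=\sum_{T\subseteq P(\la)}q^{|T|}\la^T ,
\]
where $\la^T$ is obtained from $\la$ by reversing both letters of each pair in
$T$.
\end{defi}

\begin{lem}\label{lem:fold}
For $w\in\W^\p$ we have $C(w)_{M_D}=B(\la_w)$.
\end{lem}

\begin{proof}
The cups of $C(w)$ come in mirror pairs, either $(j,k),(-k,-j)$ or
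$(-j,k),(-k,j)$, with $0<j<k$. The sets $\{j,k\}$ partition $\{1,\ldots,2n\}$,
and by construction those with $k\leq n$ form $P(\la_w)$. The weight of $w$
orients all cups anticlockwise. Hence the weight of $v$ orients the two cups
belonging to $\{j,k\}$ if and only if it agrees with that of $w$ at both $j$ and
$k$, or at neither. In the first case both cups are anticlockwise. In the second
both are clockwise, and $k\leq n$, since all extended weights agree beyond $n$.
So $vC(w)$ is oriented exactly if $\la_v=\la_w^T$ for some
$T\subseteq P(\la_w)$, and then $\cl(vC(w))=2|T|$. The words $\la_w^T$ are
distinct and even, so each $T$ occurs exactly once.
\end{proof}

\begin{example}
Let $n=4$ and $w=s_0s_2$. Then $\la_w=\up\down\up\down$, and $wC(w)$ is
\begin{center}
\begin{tikzpicture}[scale=0.5]
\draw[gray] (0,0.8)--(0,-3);
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\draw[gray,dashed] (4,0.8)--(4,-3);
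\draw[thick] (1.5,0) arc (180:360:0.5);
\draw[thick] (3.5,0) arc (180:360:0.5);
\draw[thick] (-0.5,0) arc (180:360:3 and 1.4);
\draw[thick] (-6.5,0) arc (180:360:7 and 2.6);
\end{scope}}
\fill (0,-0.774) circle (4pt) (0,-2.593) circle (4pt);
\foreach \x in {0.5,2.5,4.5,5.5,6.5,7.5,-1.5,-3.5}{
\node at (\x,0.35) {$\up$};}
\foreach \x in {-0.5,-2.5,-4.5,-5.5,-6.5,-7.5,1.5,3.5}{
\node at (\x,0.35) {$\down$};}
\end{tikzpicture}
\end{center}
with dots marking the linked cups. The only pair in $P(\la_w)$ is $\{2,3\}$, so
$B(\la_w)=\up u\down$. Its image under $\Phi$ is $N_{s_0s_2}+qN_{s_0}$.
\end{example}

\subsection{Inserting a cup}

\begin{defi}
Let $R_0$ consist of the empty word. For $m\geq1$ let $R_m$ be the smallest
subset of $V_m$ which contains $\down^m$ and is stable under
$F,E_1,\ldots,E_{m-1}$. Its elements are called \emph{reachable}.
\end{defi}

Note that we only apply operators here and do not form linear combinations.

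\begin{lem}\label{lem:selfdual}
If $x\in M_D$ is reachable, then $\Phi(x)$ is self-dual.
\end{lem}

\begin{proof}
We have $F^2=1$, $FE_1=E_0F$, $FE_0=E_1F$ and $FE_i=E_iF$ for $i\geq2$. Moving
all factors $F$ to the right gives $x=\down^nE_{i_1}\cdots E_{i_k}F^c$ with
$0\leq i_j<n$ and $c\in\{0,1\}$. The $E_i$ preserve the parity of words and $F$
changes it, so $c=0$ unless $x=0$. For $c=0$, Lemma~\ref{lem:words} gives
$\Phi(x)=N_eC_{s_{i_1}}\cdots C_{s_{i_k}}$, which is self-dual.
\end{proof}

For $1\leq i<m$ let $\iota_i:V_{m-2}\to V_m$ be the linear map which inserts $u$
after the first $i-1$ letters of a word.

\begin{lem}[Insertion]\label{lem:insert}
If $x\in V_{m-2}$ is reachable, then so is $\iota_i(x)$ for all $1\leq i<m$.
\end{lem}

\begin{proof}
By \eqref{eq:E} we have the zigzag identities
\begin{align*}
(u\down)E_2&=(\down\up\down+q\,\up\down\down)E_2=\down u,&
(\down u)E_1&=(\down\down\up+q\,\down\up\down)E_1=u\down,\\
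(u\up)E_2&=(\down\up\up+q\,\up\down\up)E_2=\up u,&
(\up u)E_1&=(\up\down\up+q\,\up\up\down)E_1=u\up .
\end{align*}
Applied in places $i,i+1,i+2$, they give
\[
\iota_i(x)E_{i+1}=\iota_{i+1}(x)\qquad\text{and}\qquad
\iota_{i+1}(x)E_i=\iota_i(x)
\]
for all $x\in V_{m-2}$ and $1\leq i\leq m-2$. Therefore the set
\[
X=\{x\in V_{m-2}\mid\iota_i(x)\in R_m\}
\]
does not depend on $i$. Taking $i=1$ we see that $\down^{m-2}\in X$, because
$u\down^{m-2}=\down^mFE_1$. This settles $m=2$. For $m>2$ take $i=m-1$, so that
$\iota_i(x)=xu$. Each operator $G\in\{F,E_1,\ldots,E_{m-3}\}$ involves only the
first $m-2$ letters, so $(xG)u=(xu)G$. Hence $X$ is stable under these
operators, and $R_{m-2}\subseteq X$.
\end{proof}

\subsection{Cup diagrams give the Kazhdan-Lusztig basis}

\begin{thm}\label{thm:main}
For all $v,w\in\W^\p$ we have $\Phi(C(w)_{M_D})=\underline{N}_w$ and
\[
n_{v,w}=\begin{cases}
q^{\cl(vC(w))/2}&\text{if $vC(w)$ is oriented,}\\
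0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
We show that $B(\la)$ is reachable for every word $\la$, by induction on the
number of letters.

Suppose that $\la$ has $\down\up$ in places $i,i+1$, and let $\mu$ be the word
left after deleting these two letters. They are matching brackets, and deleting
them does not affect how the other letters are paired. So
$B(\la)=\iota_i(B(\mu))$, which is reachable by Lemma~\ref{lem:insert}.

Otherwise $\la=\up^a\down^b$. If $a\geq2$, write $\la=\up\up\mu$. The first two
letters form a pair and the others are paired as in $\mu$. So
\[
B(\la)=(\up\up+q\,\down\down)B(\mu)=\iota_1(B(\mu))F,
\]
which is reachable by the same lemma. If $a\leq1$, there are no pairs, and
$B(\la)=\la=\down^{a+b}F^a$ is reachable by definition.

By Lemmas~\ref{lem:fold} and~\ref{lem:selfdual}, the element
$\Phi(C(w)_{M_D})=\Phi(B(\la_w))$ is thus self-dual. It lies in
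$N_w+\sum_vq\Z[q]N_v$ by the definition of $B$, so it equals $\underline{N}_w$.
Comparing coefficients gives $n_{v,w}$.
\end{proof}

The induction in \cite{LS13} also shows that $\underline{N}_w$ factorizes along
every reduced expression. We did not need this, but it is easily recovered.

\begin{cor}\label{cor:deodhar}
If $w=s_{i_1}\cdots s_{i_k}$ is a reduced expression of $w\in\W^\p$, then
$\underline{N}_w=N_eC_{s_{i_1}}\cdots C_{s_{i_k}}$.
\end{cor}

\begin{proof}
All initial segments of the expression lie in $\W^\p$. So it suffices to show
$\underline{N}_yC_{s_i}=\underline{N}_{ys_i}$ for $y,ys_i\in\W^\p$ with
$l(ys_i)>l(y)$. The two letters of $\la_y$ on which $E_i$ acts are $\up\down$ if
$i>0$ and $\down\down$ if $i=0$. They do not form a pair of $P(\la_y)$, since
every pair ends in $\up$. By \eqref{eq:E} and \eqref{eq:E0}, a coefficient
$q^{-1}$ occurs in $\la_y^TE_i$ only if both letters have been reversed, and
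this forces $|T|\geq2$. Hence the self-dual element
$\underline{N}_yC_{s_i}=\Phi(B(\la_y)E_i)$ lies in $N_{ys_i}+\sum_vq\Z[q]N_v$,
and so equals $\underline{N}_{ys_i}$.
\end{proof}

\begin{rem}
The set $P(\la_w)$ is the set of cups of the decorated cup diagram
$\underline{w}$ of \cite[Section 4]{LS13}. An undotted cup stands for the vector
$u$ and a dotted cup for $uF$. Deleting an undotted cup changes the parity of a
word. By admitting odd words and the operator $F$ we could treat both kinds of
cups with one lemma.
\end{rem}

\end{document}
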